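# Stochastic magnetohydrodynamics system: non-uniqueness with continuous energy up to and including Lions' exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional magnetohydrodynamics system with additive trace-class noise, viscous diffusion $(-\Delta)^{m_1}$ and magnetic diffusion $(-\Delta)^{m_2}$. First, for every $m_1\le\frac54$, every $m_2>0$ and every initial datum in $L^2$, we construct infinitely many global probabilistically strong solutions in $C([0,\infty);L^2)$. The critical value $m_1=\frac54$ is included, which appears to be new even for the deterministic Navier–Stokes equations. Second, we show that the threshold is exact: when $m_1\le m_2$, uniqueness in this class holds if and only if $m_1>\frac54$. Third, for $m_1\le\frac54$ and $m_2<\frac54$, the total energy, cross helicity and magnetic helicity can be made arbitrarily large from any initial datum.

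## 1. Introduction

### 1.1. Motivation from physics

The magnetohydrodynamics (MHD) system describes a conducting fluid and the magnetic field that it carries. In studies of MHD turbulence, the fluid is often stirred by a random force, and the Laplacian is often replaced by a higher power in order to widen the inertial range. A minimal physical requirement on a solution is that its energy be finite and vary continuously in time. We ask how strong the diffusion must be for this requirement alone to single out one solution. Our findings are as follows.

1. Viscous diffusion of order at most Lions' exponent $\frac54$ never suffices, whatever the initial data and however strong the magnetic diffusion.
2. Every larger order suffices if the magnetic diffusion has order at least $\frac54$.
3. In the ideal case, the balance laws of all three quadratic invariants can fail from every initial datum.

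### 1.2. The MHD system and past results

We work on $\mathbb T^3=\mathbb R^3/\mathbb Z^3$ and write $\|\cdot\|_p$ for the $L^p(\mathbb T^3)$-norm. We denote by $L^p_\sigma$ the divergence-free mean-zero fields in $L^p$ and by $\mathbb P$ the Leray projection onto such fields, and we set $(\operatorname{div}F)^i=\sum_j\partial_jF^{ij}$. The system is

$$
\begin{aligned}
&du+[\operatorname{div}(u\otimes u-b\otimes b)+\nabla\pi+\nu_1(-\Delta)^{m_1}u]\,dt=dB_1,\qquad \nabla\cdot u=0,\\
&db+[\operatorname{div}(b\otimes u-u\otimes b)+\nu_2(-\Delta)^{m_2}b]\,dt=dB_2,
\end{aligned}\tag{1}
$$

with $(u,b)(0)=(u^{\rm in},b^{\rm in})$.

Throughout, $m_k>0$ and $\nu_k\ge0$, with $\nu_k>0$ whenever $m_k\ge\frac54$. We fix a probability space $(\Omega,\mathcal F,\mathbf P)$ with a normal filtration $\{\mathcal F_t\}$. Each $B_k$ is an $L^2_\sigma$-valued $\{\mathcal F_t\}$-Wiener process with trace-class covariance, and $B_k=0$ is allowed. Initial data are $\mathcal F_0$-measurable.

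**Definition 1.1.** A *solution* is an adapted process $(u,b)$ with paths in $C([0,\infty);L^p_\sigma)\cap L^2_{\rm loc}([0,\infty);L^2)$, for some $p\in(1,2]$, that a.s. satisfies (1) integrated in time and tested against smooth divergence-free fields. It has *continuous energy* if $p=2$.

Solutions are thus probabilistically strong and analytically weak. The total energy, cross helicity and magnetic helicity are

$$
\mathcal E=\tfrac12\big(\|u\|_2^2+\|b\|_2^2\big),\qquad \mathcal H_u=\int u\cdot b\,dx,\qquad \mathcal H_b=\int b\cdot\nabla\times(-\Delta)^{-1}b\,dx .
$$

Lions [L69] proved uniqueness of Leray–Hopf solutions to the Navier–Stokes equations for $m_1\ge\frac54$, and Wu [W03] treated the MHD system for $m_1,m_2\ge\frac54$. For $m_1<\frac54$, convex integration gives non-uniqueness for the Navier–Stokes equations in $C_tL^2_x$ [BV19, LT20, BCV22]. For the stochastic Cauchy problem with $m_1=1$ we refer to [HZZ23, CZZ24].

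For the MHD system with non-trivial magnetic field, the constructions in $C_tL^2_x$ known to us stop at the Laplacian. Beekie, Buckmaster and Vicol [BBV20] treated the ideal case, and Yamazaki [Y23] the stochastic case with $m_k<1$. For $m_1=m_2=1$, Miao and Ye [MY22] allowed data in $H^\beta$, $\beta>0$. Cheskidov, Zeng and Zhang [CZZ25] allowed all data in $L^2$ and noted that their method extends to additive noise.

For stronger diffusion, the constructions follow Li, Zeng and Zhang [LZZ22] in using temporal intermittency, and they do not bound the energy. Yamazaki [Y24, Theorem 2.3] obtained infinitely many solutions of (1) in $C_tL^p_x\cap L^2_tH^\zeta_x$ from any $L^p_\sigma$ data, for $m_1,m_2\in[1,\frac54)$ and $p\in(\frac65,\frac43)$. Cao, Li and Zhang [CLZ24] obtained solutions in $L^2_{t,x}$ and in supercritical mixed spaces for $m_1=m_2\in[1,\frac32)$, with $L^2$ data and $H^4$-valued noise.

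## 2. Statement of main results

**Theorem 2.1.** Let $m_1\le\frac54$ and let $m_2>0$ be arbitrary. For all $u^{\rm in},b^{\rm in}\in L^2_\sigma$, the system (1) has infinitely many solutions in $C([0,\infty);L^2_\sigma)$, with pairwise distinct laws.

Rougher data are also admissible.

**Theorem 2.2.** Let $m_1\le\frac54$, $m_2<\frac54$ and $\nu_1,\nu_2>0$. Let $p\in(1,2)$ satisfy $p>\frac6{3+2m_k}$ for $k=1,2$. For all $u^{\rm in},b^{\rm in}\in L^p_\sigma$, the system (1) has infinitely many solutions, with pairwise distinct laws, in
$$C([0,\infty);L^p_\sigma)\cap L^2_{\rm loc}([0,\infty);L^2)\cap C((0,\infty);L^2).$$

The bound on $m_1$ in Theorem 2.1 cannot be raised.

**Theorem 2.3.** Let $m_1>\frac54$, $m_2\ge1$, $m_1+m_2>\frac52$ and $\nu_2>0$. Any two solutions with continuous energy and the same initial data coincide a.s.

**Corollary 2.4.** Suppose that $m_1\le m_2$ or $m_2\ge\frac54$. For any given data in $L^2_\sigma$, solutions with continuous energy are pathwise unique if and only if $m_1>\frac54$. The same criterion holds for the deterministic and stochastic Navier–Stokes equations.

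Our last result covers the ideal case $\nu_1=\nu_2=0$. It gives the growth in [Y24, Theorem 2.1] by any factor, for global solutions, from any data and with any trace-class noise.

**Theorem 2.5.** Let $m_1\le\frac54$, $m_2<\frac54$ and $u^{\rm in},b^{\rm in}\in L^2_\sigma$. Given $T>0$, $\kappa\in(0,1)$ and a real random variable $Y$, there is a solution with continuous energy such that
$$\mathbf P\big(\min\{\mathcal E(T),\mathcal H_u(T),\mathcal H_b(T)\}>Y\big)>\kappa .$$

**Remark 2.1.** The case $m_1=\frac54$ does not contradict Lions' theorem, whose uniqueness class requires $u\in L^2_tH^{5/4}_x$. It shows that this requirement cannot be dropped, although $C_tL^2_x$ is then scaling critical. The parameter range of the uniqueness statement [CLZ24, Theorem 1.5] formally contains the corner case $m_1=m_2=\frac54$, $(u,b)\in C_tL^2_x$. By Theorem 2.1, that case has to be excluded.

**Remark 2.2.** The proof uses two building blocks.

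- The first (Section 3.2) is a single thin flow that sweeps out squares in dyadic order. The flux loops that it leaves behind merge scale by scale and finally cancel. It is bounded in the critical space $B^{3/2}_{1,1}$. Temporal correctors go back to [BV19], flat MHD blocks appear in [MY22, CZZ25], and producing a stress as the time average of one moving block is an idea found in [BCK24].
- The second (Section 3.3) is an almost steady flow with a logarithmically damped point singularity, in which diffusion balances the nonlinearity. Its model is the singular solution of Ni and Sacks [NS85] for the doubly critical semilinear heat equation (see also [MT03]). Fujii [F26] also spreads a block over many scales, to obtain non-uniqueness for $m_1=1$ in critical Besov spaces. For other rough steady flows see [CH26, Z26].

Starting from a stress that vanishes at $t=0$ is an idea from [CZZ24].

**Remark 2.3.** We do not decide the case $m_1>\frac54$ when $m_1+m_2\le\frac52$ or $m_2<1$. Our scheme is qualitative, so it does not give the small positive Sobolev regularity obtained in [Y24]. We make no claim about Leray–Hopf solutions.

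Theorems 2.1–2.2 are proved in Section 3, Theorem 2.3 and Corollary 2.4 in Section 4, and Theorem 2.5 in Section 5. Appendix A collects the preliminaries, including the spaces $X^s=B^s_{1,1}(\mathbb T^3)$.

## 3. Proof of Theorems 2.1–2.2

We prove both theorems at once, with $p=2$ for Theorem 2.1. Write $y=(u,b)$ and $B=(B_1,B_2)$. A *stress* is a pair $F=(R,M)$ of a symmetric and a skew-symmetric matrix field, with $\|F\|_1=\|R\|_1+\|M\|_1$. Define

$$
\begin{aligned}
\mathcal N(y)&=(u\otimes u-b\otimes b,\ b\otimes u-u\otimes b), & \mathcal DF&=(\mathbb P\operatorname{div}R,\ \operatorname{div}M),\\
\mathcal Ly&=(\nu_1(-\Delta)^{m_1}u,\ \nu_2(-\Delta)^{m_2}b), & \mathcal Ry&=\Delta^{-1}(\nabla u+\nabla u^T,\ \nabla b-\nabla b^T),
\end{aligned}
$$

where $(\nabla u)^{ij}=\partial_ju^i$. For divergence-free mean-zero $y$,

$$\mathcal D\mathcal Ry=y,\qquad \|\mathcal Ry\|_1\lesssim\|y\|_{X^{-1}}.\tag{2}$$

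Let
$$z(t)=(z_1,z_2)(t)=e^{-t\mathcal L}y^{\rm in}+\int_0^te^{-(t-s)\mathcal L}dB(s).$$
The stochastic convolution has continuous paths in $L^2_\sigma$. If $p=2$ and $\nu_k>0$, then also $z_k\in L^2_{\rm loc}([0,\infty);H^{m_k})$ a.s. [LR15, Theorem 4.2.4].

If $p=2$, set $\omega\equiv1$. If $p<2$, then $\|e^{-t\mathcal L}y^{\rm in}\|_2^2\lesssim t^{-\gamma_0}\|y^{\rm in}\|_p^2$ for $t\le1$, where $\gamma_0=\max_k\frac3{m_k}(\frac1p-\frac12)<1$. In that case fix $\gamma\in(\gamma_0,1)$ and set $\omega(t)=\min\{t,1\}^\gamma$. Put

$$|y|_T^2=\sup_{0<t\le T}\omega(t)\|y(t)\|_2^2,\qquad [F]_T=\sup_{0<t\le T}\omega(t)\|F(t)\|_1 .$$

When $m_2\ge\frac54$, we solve the second equation of (1) exactly by the map $u\mapsto\mathcal B(u)$ of Lemma A.2.

**Hypothesis 3.1.** The processes $y=(u,b)$ and $F=(R,M)$ are adapted, and a.s.:

1. $y\in C([0,\infty);L^p_\sigma)\cap C((0,\infty);L^2)$, $y(0)=y^{\rm in}$ and $|y|_1<\infty$;
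2. $F\in C((0,\infty);L^1)$ and $[F]_t\to0$ as $t\searrow0$;
3. $dy+[\mathcal Ly+\mathcal D(\mathcal N(y)+F)]\,dt=dB$ weakly;
4. if $m_2\ge\frac54$, then $M=0$ and $b=\mathcal B(u)$.

For the initial step, let $G(t)=e^{\sqrt t\,\Delta}\mathcal N(y^{\rm in})$ if $p=2$, and $G=0$ if $p<2$. Let $v(t)=-\int_0^te^{-(t-s)\mathcal L}\mathcal DG(s)\,ds$.

**Proposition 3.1.** Let $\bar y$ be deterministic, smooth, divergence-free, mean-zero, and zero near $t=0$. Define
$$y_0=z+v+\bar y,\qquad F_0=G-\mathcal N(y_0)-\mathcal R(\partial_t+\mathcal L)\bar y,$$
except that for $m_2\ge\frac54$ the second components are taken to be $b_0=\mathcal B(u_0)$ and $M_0=0$. Then $(y_0,F_0)$ satisfies Hypothesis 3.1.

*Proof.* The equation follows from (2). If $p=2$, then $\|\mathcal DG(s)\|_2\lesssim s^{-5/8}\|y^{\rm in}\|_2^2$, so $v\in C([0,\infty);L^2_\sigma)$ and $v(0)=0$. Hence both $G(t)$ and $\mathcal N(y_0(t))$ tend to $\mathcal N(y^{\rm in})$ in $L^1$ as $t\searrow0$. If $p<2$, use that $\omega(t)\|z(t)\|_2^2\to0$. ∎

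The key iterative result is the following.

**Proposition 3.2.** There is a constant $C_1$ with the following property. Let $(y,F)$ satisfy Hypothesis 3.1, and let $T,\varepsilon>0$. Then there is $(y',F')$ satisfying Hypothesis 3.1 such that a.s.

$$\sup_t\|u'-u\|_1\le\varepsilon,\qquad\text{and}\qquad \sup_t\|y'-y\|_p\le\varepsilon\ \text{ if }p<2.\tag{3}$$

Moreover, with probability at least $1-\varepsilon$, for all $S\le T$,

$$
\begin{gathered}
|y'-y|_S^2\le C_1[F]_S+\varepsilon,\qquad [M']_S\le\tfrac12[M]_S+\varepsilon,\\
[R']_S\le C_1\big([M]_S^{1/2}+[M]_S\big)+\varepsilon .
\end{gathered}\tag{4}
$$

We first deduce the theorems from this proposition.

*Proof of Theorems 2.1–2.2.* Fix $T>0$ and $\varepsilon\in(0,1)$. Starting from Proposition 3.1, obtain $(y_{q+1},F_{q+1})$ from $(y_q,F_q)$ by Proposition 3.2 with parameters $T+q$ and $\varepsilon4^{-q-1}$. Let $\Omega_q$ be the event on which (4) holds at this step.

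On $\bigcap_{q\ge q_0}\Omega_q$, for $S\le T+q_0$ and $q\ge q_0$, induction gives $[M_q]_S\le2^{q_0-q}([M_{q_0}]_S+1)$. Consequently

$$[F_q]_S+|y_{q+1}-y_q|_S^2\lesssim2^{(q_0-q)/2}\big([F_{q_0}]_S+1\big).\tag{5}$$

By the Borel–Cantelli lemma, a.s. (5) holds for all large $q_0$. Together with (3), this shows that a.s., for every $S$, the sequence $y_q$ converges in $|\cdot|_S$ and in $C([0,S];L^p_\sigma)$, while $[F_q]_S\to0$. The limit $y$ is adapted. Since $1/\omega$ is locally integrable, $\mathcal N(y_q)+F_q\to\mathcal N(y)$ in $L^1((0,S)\times\mathbb T^3)$. Thus $y$ is a solution with the stated regularity. By (3), and by (5) with $q_0=0$,

$$\sup_t\|u-u_0\|_1\le\varepsilon\ \text{ a.s.},\qquad \mathbf P\big(|y-y_0|_T^2\le C([F_0]_T+1)\big)\ge1-\varepsilon,\tag{6}$$

where $C$ depends only on $C_1$.

Now let $\Theta(x)=(\sin2\pi x^3,\cos2\pi x^3,0)$. Let $\chi_T$ be smooth and zero near $t=0$, with $\chi_T(T)=1$. Take

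$$\bar y=\Lambda\,\chi_T(t)\,(\Theta,\Theta),\qquad\Lambda\in\mathbb N,\tag{7}$$

and $\varepsilon=\frac14$, and call the resulting velocity $u^\Lambda$. Since $|\Theta|\equiv1$, (6) shows that $\int u^\Lambda(T)\cdot\Theta\,dx-\Lambda$ lies within $\frac14$ of a random variable that does not depend on $\Lambda$. Hence $\mathbb E\arctan\int u^\Lambda(T)\cdot\Theta\,dx$ is strictly increasing in $\Lambda$, and the laws are distinct. ∎

### 3.1. Proof of Proposition 3.2

We reduce the proposition to a deterministic statement.

**Definition 3.1.** Let $I$ be a compact interval and $\Phi(t,x)$ a stress. A *perturbation for $\Phi$ on $I$* is a sequence of fields $W_n=(w_n,d_n)\in C(\mathbb R;L^2_\sigma)$ and stresses $E_n=(E^u_n,E^b_n)\in C(\mathbb R;L^1)$, all zero for $t\notin I$, such that $W_n$ is bounded in $C_tL^2$, $W_n\to0$ in $C_tL^1$, and

$$\partial_tW_n+\mathcal LW_n+\mathcal D\big(\mathcal N(W_n)-\Phi+E_n\big)=0 .\tag{8}$$

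It is *kinetic* if $d_n=0$ and $E_n^b=0$.

We write $\|W\|^*_X=\limsup_n\sup_t\|W_n(t)\|_X$. Every $o(1)$ below is uniform in $t$.

**Lemma 3.3.** For $1\le j\le J$, let $(W_{j,n})_n$ be bounded in $C(I;L^2)$ and tend to zero in $C(I;L^1)$.

1. For every $f\in C(I;L^2)$, we have $|f||W_{j,n}|\to0$ in $C(I;L^1)$.
2. After each sequence is replaced by a subsequence, $|W_{i,n}||W_{j,n}|\to0$ in $C(I;L^1)$ for $i\ne j$, and $\|\sum_jW_j\|^*_{B^0_{2,\infty}}\lesssim\max_j\|W_j\|^*_2$ with an absolute constant.

*Proof.* We have $\||f||W|\|_1\le A\|W\|_1+\|f1_{|f|>A}\|_2\|W\|_2$. Since $f(I)$ is compact in $L^2$, $\|f1_{|f|>A}\|_2\to0$ uniformly in $t$ as $A\to\infty$. This proves (1).

For (2), choose the $n$-th terms successively in $j$, and let $S$ be the sum of those already chosen. By compactness there is $k_0$ such that $\|\Delta_kS\|_2\le\frac1n$ for $k>k_0$. By (1) and Bernstein's inequality, every term $W_j$ far enough along the $j$-th sequence satisfies $\||W_i||W_j|\|_1\le\frac1n$ for $i<j$ and $\|\Delta_kW_j\|_2\le\frac1n$ for $k\le k_0$. Then
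$$\|S+W_j\|_{B^0_{2,\infty}}\le\max\{\|S\|_{B^0_{2,\infty}},\|W_j\|_{B^0_{2,\infty}}\}+\tfrac1n ,$$
and (2) follows. ∎

Perturbations can therefore be added. Given perturbations for $\Phi_1,\dots,\Phi_J$, the sum $W_n=\sum_jW_{j,n}$ along these subsequences is a perturbation for $\sum_j\Phi_j$, with

$$\|W_n(t)\|_2^2=\sum_j\|W_{j,n}(t)\|_2^2+o(1),\qquad \Big\|E_n-\sum_jE_{j,n}\Big\|_1=o(1).\tag{9}$$

A sum of kinetic perturbations is kinetic. The next result is proved in Section 3.4.

**Proposition 3.4.** There is a constant $C_0$ with the following property. Let $F=(R,M)$ be a smooth time-independent stress, with $M=0$ if $m_2\ge\frac54$. Let $\chi\in C^\infty(\mathbb R;[0,1])$ be supported in $I$. Then there is a perturbation for $\chi^2F$ on $I$ with

$$(\|W\|_2^*)^2\le C_0\|F\|_1,\qquad \|E^b\|^*_1\le\tfrac14\|M\|_1,\qquad \|E^u\|_1^*\le C_0\big(\|M\|_1^{1/2}+\|M\|_1\big).$$

If $M=0$, it is kinetic and $\|W\|^*_{B^0_{2,\infty}}=0$.

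*Proof of Proposition 3.2.* Fix $\varepsilon'>0$. Choose $t_0\in(0,T/2)$ so that $[F]_{2t_0}\le\varepsilon'$ with probability at least $1-\varepsilon'$. For a mesh size $\iota<t_0$, let $t_i=t_0+i\iota$ and $I_i=[t_i,t_{i+2}]$. Take finitely many smooth $\chi_i\ge0$, supported in $I_i$, with $\sum\chi_i^2\le1$ everywhere and $\sum\chi_i^2=1$ on $[2t_0,T]$.

Approximate $F(t_i)$ in probability by an $\mathcal F_{t_i}$-measurable stress $F^{(i)}$ that takes finitely many values, all smooth. If $m_2\ge\frac54$, take its skew part to be zero. Since $F$ is continuous, for small $\iota$ we can arrange that, on an event $\Omega'$ of probability at least $1-2\varepsilon'$,

$$[F]_{2t_0}\le\varepsilon',\qquad\|F^{(i)}-F(t)\|_1\le\varepsilon'\quad\text{for all } i \text{ and all } t\in I_i.\tag{10}$$

Then $\tilde F=\sum\chi_i^2F^{(i)}$ satisfies $[F-\tilde F]_T\le2\varepsilon'$ on $\Omega'$.

Apply Proposition 3.4 to each $\chi_i$ and each possible value of $F^{(i)}$. Then apply Lemma 3.3(2) to this finite deterministic family. Let $(W_{i,n},E_{i,n})$ be the perturbation attached to the value that $F^{(i)}$ actually takes. It is $\mathcal F_{t_i}$-measurable and vanishes for $t\le t_i$, so it is adapted. Set $W_n=\sum_iW_{i,n}$ and

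$$y'=y+W_n,\qquad F'=F-\tilde F+\sum_iE_{i,n}+\Big\{\mathcal N(y)+\sum_i\mathcal N(W_{i,n})-\mathcal N(y')\Big\}.$$

If $m_2\ge\frac54$, the second components are instead $b'=\mathcal B(u')$ and $M'=0$. By (8), the pair $(y',F')$ satisfies Hypothesis 3.1; note that it equals $(y,F)$ for $t\le t_0$. Only finitely many deterministic sequences are involved, so (3) holds for all large $n$, by interpolation between $L^1$ and $L^2$.

Let $n\to\infty$. If $m_2\ge\frac54$, then $u'\to u$ in $C_tB^0_{2,\infty}$, so $b'\to b$ in $C([0,T];L^2)$ a.s. by Lemma A.2. In all cases, Lemma 3.3 now shows that the term in braces tends to zero in $L^1$, uniformly on $(0,T]$, a.s.

At each time at most two indices $i$ contribute. By (10), on $\Omega'$, with $\mathsf m(t)=\|M(t)\|_1+\varepsilon'$,

$$
\begin{gathered}
\|W_n(t)\|_2^2\le4C_0(\|F(t)\|_1+\varepsilon')+o(1),\qquad \Big\|\sum_iE^b_{i,n}(t)\Big\|_1\le\tfrac12\mathsf m(t)+o(1),\\
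\Big\|\sum_iE^u_{i,n}(t)\Big\|_1\le2C_0\big(\mathsf m(t)^{1/2}+\mathsf m(t)\big)+o(1).
\end{gathered}
$$

Multiply by $\omega(t)\le1$. Choosing first $\varepsilon'$ small and then a large deterministic $n$, we obtain (4) with $C_1=4C_0$. ∎

### 3.2. Sweeping flows

Write $\nabla_h=(\partial_1,\partial_2,0)$. Implicit constants in this subsection are absolute.

**Lemma 3.5.** Let $f$ be a smooth probability density on $\mathbb T^3$ and let $\epsilon\in(0,\frac18)$. For all large $N$ there are a smooth function $\Psi$ and a smooth vector field $V$ on $\mathbb R\times\mathbb T^3$ such that, with $\psi=\partial_3\Psi$ and uniformly in $t$,

$$\|\psi\|_2\lesssim1,\qquad\|\Psi\|_{X^{5/2}}\lesssim\epsilon^{-3},\tag{11}$$

$$\|\nabla_h\Psi\|_2+\|\partial_t\Psi\|_{X^0}+\|V\|_{X^{3/2}}+\|\partial_tV-\nabla_h(\psi^2-f)\|_{X^{-1}}\lesssim\epsilon^{1/2},\tag{12}$$

$$\|\Psi\|_{X^{s+1}}+\|V\|_{X^s}\to0\quad\text{as }N\to\infty,\ \text{ for every }s<\tfrac32 .\tag{13}$$

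*Proof.* For a horizontal square $Q$ of side $\rho<1$, let $\mu_Q$ be its normalized area measure. Then $\nabla_h\mu_Q$ is a measure on the boundary of $Q$ with total variation $4/\rho$.

*Step 1: replacing $f$ by squares.* Let $Q_0$ be the horizontal square of side $2^{-k_0}$ centered at the origin. Fix $k_0\ge2$ so large that $\|\nabla_h(f-f*\mu_{Q_0})\|_{X^{-1}}\le\epsilon/2$. We have
$$\nabla_h(f*\mu_{Q_0})=\int\nabla_h\mu_{Q_0+x}\,f(x)\,dx .$$
The map $x\mapsto\nabla_h\mu_{Q_0+x}$ is continuous into $X^{-1}$, because its dyadic pieces are continuous and uniformly bounded in $L^1$. The measure $f\,dx$ is a weak limit of uniform measures on finite lists of points. Hence there are translates $Q_1,\dots,Q_J$ of $Q_0$ such that

$$\|\nabla_h(f-\bar\mu)\|_{X^{-1}}\le\epsilon,\qquad\bar\mu=\frac1J\sum_{j=1}^J\mu_{Q_j}.\tag{14}$$

*Step 2: the sweep and the corrector.* For $N>k_0$ set
$$r=2^{-N},\qquad\delta=\epsilon^3r,\qquad\tau=\epsilon^2r^{5/2}.$$
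Subdivide $Q_1,\dots,Q_J$ dyadically down to side $r$. List the $J4^{N-k_0}$ smallest squares so that the descendants of each larger square are consecutive, and repeat the list periodically. The $i$-th entry is *active* for $t\in[i\tau,(i+1)\tau)$. For $k_0\le k\le N$, let $Q^k(t)$ be the ancestor of side $2^{-k}$ of the active square.

Fix a smooth $1$-periodic function $g$ that vanishes near the integers and has $\int_0^1g^2=1$. Define
$$\mu_k(t)=g(t/\tau)^2\mu_{Q^k(t)}\quad(k_0\le k\le N),\qquad\mu_{k_0-1}=\bar\mu .$$
Each $\mu_Q$ is the average of the measures of its four children. Therefore
$$\Gamma_k(t)=\int_0^t\nabla_h(\mu_k-\mu_{k-1})\,dt'$$
vanishes for $t\in\tau_k\mathbb Z$, where $\tau_k=4^{N-k+1}\tau$ for $k>k_0$ and $\tau_{k_0}=J4^{N-k_0}\tau$. It follows that $\Gamma_k(t)$ has total variation $\lesssim2^k\tau_k$ at all times.

With a standard even mollifier $\eta_\ell$, put
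$$V=\sum_{k=k_0}^N\eta_{\ell_k}*\Gamma_k,\qquad\ell_k=\epsilon\,2^{-k}2^{-(N-k)/6}.$$
A direct computation gives $\ell_k^{-3/2}2^k4^{N-k}\tau=\epsilon^{1/2}2^{-(N-k)/4}$. By Lemma A.1(2) and Young's inequality,
$$\|V\|_{X^{3/2}}\lesssim\epsilon^{1/2}\big(1+J2^{-(N-k_0)/4}\big),\qquad\|V\|_1\lesssim Jr^{1/2}.$$
For large $N$ this gives the bound on $V$ in (12), and interpolation gives (13) for $V$. Since $\sum_k(\mu_k-\mu_{k-1})=\mu_N-\bar\mu$, Lemma A.1(1) yields

$$\|\partial_tV-\nabla_h(\mu_N-\bar\mu)\|_{X^{-1}}\lesssim\sum_k\ell_k2^k\lesssim\epsilon.\tag{15}$$

*Step 3: the flow.* Let $\vartheta\ge0$ be smooth and non-decreasing, with $\vartheta=0$ on $(-\infty,-1]$ and $\vartheta(s)^2+\vartheta(-s)^2=1$. Then $\varrho=(\vartheta^2)'$ is an even probability density; write $\varrho_\ell=\ell^{-1}\varrho(\cdot/\ell)$. The function
$$\varphi(s)=\vartheta\Big(\frac{1/2+s}{\epsilon}\Big)\vartheta\Big(\frac{1/2-s}\epsilon\Big)$$
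satisfies $\varphi^2=1_{[-1/2,1/2]}*\varrho_\epsilon$, because at each point one of its two factors equals $1$.

Fix an odd $\zeta\in C_c^\infty((-1,1))$ with $\int(\zeta')^2=1$. Let $c(t)$ be the center of the active square, and set
$$\Psi(t,x)=g(t/\tau)\Psi_0(x-c(t)),\qquad\Psi_0(x)=r^{-1}\delta^{1/2}\varphi(x^1/r)\,\varphi(x^2/r)\,\zeta(x^3/\delta).$$
This function is smooth, since $g(t/\tau)$ vanishes near the jumps of $c$. By construction,
$$\psi^2=\tilde\eta*\mu_N,\qquad\tilde\eta(x)=\varrho_{\epsilon r}(x^1)\,\varrho_{\epsilon r}(x^2)\,\delta^{-1}\zeta'(x^3/\delta)^2 .$$
Here $\tilde\eta$ is an even probability density supported in $\{|x|\le2\epsilon r\}$. Thus $\|\psi\|_2=|g(t/\tau)|$, and Lemma A.1(1) gives $\|\nabla_h(\psi^2-\mu_N)\|_{X^{-1}}\lesssim\epsilon$. Together with (14) and (15), this bounds the last term of (12).

Since $\int\zeta=0$, the function $\Psi_0$ is the $x^3$-derivative of a function with $L^1$-norm $\lesssim r\delta^{5/2}$. Since $\delta\le\epsilon r$, we also have $\|\nabla^3\Psi_0\|_1\lesssim r\delta^{-3/2}$. Hence
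$$\|\Delta_j\Psi_0\|_1\lesssim r\delta^{3/2}\min\{2^j\delta,(2^j\delta)^{-3}\},$$
and so $\|\Psi_0\|_{X^s}\lesssim r\delta^{3/2-s}$ for $0\le s\le\frac52$. This gives (11) and (13) for $\Psi$. Finally,
$$\|\partial_t\Psi\|_{X^0}\lesssim\tau^{-1}r\delta^{3/2}=\epsilon^{5/2},\qquad\|\nabla_h\Psi\|_2\lesssim\frac{\delta}{\epsilon r}=\epsilon^2 ,$$
which completes (12). ∎

**Lemma 3.6.** Let $\alpha,\beta$ be vectors of length at most $1$ in a common coordinate plane, with $\beta=0$ if $m_2\ge\frac54$. Let $a\ge0$ be smooth on $\mathbb T^3$, let $\chi$ be as in Proposition 3.4, and let $\epsilon\in(0,\frac18)$. There is a perturbation for $\chi^2a\,\mathcal N(\alpha,\beta)$ on $I$, kinetic if $\beta=0$, with

$$
\begin{gathered}
(\|W\|_2^*)^2\lesssim\|a\|_1,\qquad\|E^b\|_1^*\lesssim\epsilon^{1/2}\|a\|_1,\\
\|E^u\|^*_1\lesssim\epsilon^{1/2}\|a\|_1+1_{\{m_1=5/4\}}\,\nu_1\epsilon^{-3}\|a\|_1^{1/2}.
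\end{gathered}
$$

*Proof.* We may assume that $\alpha,\beta\perp e_3$ and that $\lambda=\|a\|_1^{1/2}>0$. Apply Lemma 3.5 to $f=a/\lambda^2$; the sequence will be indexed by $N$. Below, $\Psi$, $\psi$, $V$ and their derivatives are evaluated at $(\lambda t,x)$.

Let $Z=(Z^u,Z^b)=\mathcal N(\alpha,\beta)$, and write $\mathbb PZV=(\mathbb P(Z^uV),\mathbb P(Z^bV))$. Both matrices annihilate $e_3$, so $\mathcal D(\phi Z)=\mathbb PZ\nabla_h\phi$ for every scalar $\phi$. Define $W=W^p+W^t$ by
$$W^p=\lambda\chi\,\big(\psi\alpha-(\alpha\cdot\nabla\Psi)e_3,\ \psi\beta-(\beta\cdot\nabla\Psi)e_3\big),\qquad W^t=-\lambda\chi^2\,\mathbb PZV .$$
These fields are divergence-free and mean-zero. By (11)–(13),

$$\|W-\lambda\chi\psi(\alpha,\beta)\|_2\lesssim\lambda\epsilon^{1/2},\qquad\|W\|_{X^{3/2}}\lesssim\lambda\epsilon^{-3},\qquad\|W\|_{X^s}=o(1)\ \text{ for } s<\tfrac32 .\tag{16}$$

In particular $\|W\|_2\lesssim\lambda$ and $\|W\|_1=o(1)$. Next, set
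$$
\begin{aligned}
H&=\partial_tW+\mathcal D\big(\lambda^2\chi^2(\psi^2-f)Z\big)\\
&=\partial_tW^p-\lambda(\chi^2)'\,\mathbb PZV-\lambda^2\chi^2\,\mathbb PZ\big((\partial_tV)-\nabla_h(\psi^2-f)\big).
\end{aligned}
$$
The terms containing $\chi'$ are $o(1)$ in $X^{-1}$ by (13), and the others are controlled by (12). Hence $\|H\|_{X^{-1}}\lesssim\lambda^2\epsilon^{1/2}+o(1)$.

Equation (8) holds with
$$E=\big(\lambda^2\chi^2\psi^2Z-\mathcal N(W)\big)-\mathcal RH-\mathcal R\mathcal LW .$$
By (16) and (2), the first two terms are $\lesssim\lambda^2\epsilon^{1/2}+o(1)$ in $L^1$. The $k$-th component of the last term is controlled by $\nu_k$ times the $X^{2m_k-1}$-norm of the $k$-th component of $W$. By (16), this is $o(1)$ if $m_k<\frac54$, and $\lesssim\nu_k\lambda\epsilon^{-3}$ if $m_k=\frac54$. If $\beta=0$, then $Z^b=0$ and all second components vanish. ∎

### 3.3. Singular steady flows at Lions' exponent

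In this subsection $m_1=\frac54$, and implicit constants may depend on $\nu_1$. Fix a unit vector $\xi$ and set
$$\Pi=\xi\otimes\xi+\tfrac35\mathrm{Id},\qquad K=\nu_1^{-1}(-\Delta)^{-5/4}\,\mathbb P\operatorname{div}.$$
With $\bar\nu=(2\pi)^{3/2}\nu_1$ and $\theta=k/|k|$, we have

$$\widehat{KR}(k)=i\bar\nu^{-1}|k|^{-3/2}(\mathrm{Id}-\theta\otimes\theta)\hat R(k)\theta,\qquad k\neq0 .\tag{17}$$

Steady Navier–Stokes flows are the solutions of $U+K(U\otimes U)=0$. We construct an approximate one with relative error $O(L^{-1})$ in $L^2$.

**Lemma 3.7.** There is $c>0$ such that for every $L\ge1$ there is $U\in L^2_\sigma$ with
$$\Big|\int U\otimes U\,dx-cL^{-1}\Pi\Big|\lesssim L^{-2},\qquad\|U+K(U\otimes U)\|_2\lesssim L^{-3/2}.$$

*Proof.* Define
$$\mathsf s(\rho)=\frac1{L+\log\rho},\qquad\mathsf a(\theta)=(\theta\cdot\xi)\big(\xi-(\theta\cdot\xi)\theta\big),\qquad\mathsf u(k)=\mathsf s(|k|)\,|k|^{-3/2}\,\mathsf a(k/|k|),$$
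for $\rho\ge1$, $\theta\in\mathbb S^2$, and $k\in\mathbb R^3$ with $|k|\ge1$.

By axial symmetry, the spherical average of $\mathsf a\otimes\mathsf a$ is a combination of $\mathrm{Id}$ and $\xi\otimes\xi$. The averages of $(\theta\cdot\xi)^2$, $(\theta\cdot\xi)^4$, $(\theta\cdot\xi)^6$ are $\frac13,\frac15,\frac17$. Its trace is therefore $\frac13-\frac15=\frac{14}{105}$, and its $\xi\xi$-entry is $\frac13-\frac25+\frac17=\frac8{105}$. This gives the first of the two identities

$$\frac1{4\pi}\int_{\mathbb S^2}\mathsf a\otimes\mathsf a\,d\theta=\frac1{21}\Pi,\qquad\int_\rho^\infty\mathsf s(r)^2\,\frac{dr}r=\mathsf s(\rho),\tag{18}$$

and the second is immediate.

Let $c_1=21\bar\nu/(4\pi)$ and $c=\frac{4\pi}{21}c_1^2=c_1\bar\nu$. Define $\hat U(0)=0$ and $\hat U(k)=-ic_1\mathsf u(k)$ for $k\neq0$. Since $\mathsf u$ is odd, orthogonal to $k$ and square summable, $U$ is real and belongs to $L^2_\sigma$. We claim that for all $k\in\mathbb Z^3$, with $\rho=\max\{|k|,1\}$,

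$$\widehat{U\otimes U}(k)=c_1^2\sum_{l\ne0,k}\mathsf u(l)\otimes\mathsf u(l-k)=c\,\mathsf s(\rho)\,\Pi+O(\mathsf s(\rho)^2).\tag{19}$$

For $1\le\rho'\le5\rho$ we have
$$\mathsf s(\rho')\le\mathsf s(\rho)\big(1+\log_+(\rho/\rho')\big)\lesssim\mathsf s(\rho)(\rho/\rho')^{1/4}.$$
At least one of $|l|$ and $|l-k|$ is $\ge\rho/2$. Hence the terms with $|l|\le4\rho$ contribute at most a constant times
$$\mathsf s(\rho)^2\rho^{1/2}\sum_{|l|\le4\rho,\ l\neq0,k}|l|^{-7/4}|l-k|^{-7/4}\lesssim\mathsf s(\rho)^2 .$$

For $|l|\ge\rho$ we have $|\mathsf u(l)|+|l||\nabla\mathsf u(l)|\lesssim\mathsf s(\rho)|l|^{-3/2}$. In the terms with $|l|>4\rho$, replacing $\mathsf u(l-k)$ by $\mathsf u(l)$ thus costs $\lesssim\mathsf s(\rho)^2\rho\sum_{|l|>4\rho}|l|^{-4}\lesssim\mathsf s(\rho)^2$. Replacing the resulting sum by the integral over $\{|l|>4\rho\}$ costs $\lesssim\mathsf s(\rho)^2/\rho$. By (18), that integral equals $\frac{4\pi}{21}\mathsf s(4\rho)\Pi$, and $\mathsf s(4\rho)=\mathsf s(\rho)+O(\mathsf s(\rho)^2)$. This proves (19).

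The case $k=0$ of (19) is the first assertion. For $k\ne0$, the multiplier (17) maps $c\,\mathsf s(|k|)\Pi$ to $ic_1\mathsf u(k)=-\hat U(k)$. Therefore
$$\|U+K(U\otimes U)\|_2^2\lesssim\sum_{k\ne0}\mathsf s(|k|)^4|k|^{-3}\lesssim L^{-3},$$
which is the second assertion. ∎

**Lemma 3.8.** Let $h>0$, and let $\phi\in C^\infty(\mathbb R\times\mathbb T^3;[0,1])$ vanish for $t\notin I$. There is a kinetic perturbation for $(h\phi\,\xi\otimes\xi,0)$ on $I$ with
$$\|w_n(t)\|_2^2\le3h\int\phi\,dx+o(1),\qquad\|E_n(t)\|_1\le3h\int\phi(1-\phi)\,dx+o(1).$$

*Proof.* For large $n$, take $U$ from Lemma 3.7 with $L=cn^3/h$, and put
$$U_n(x)=n^{3/2}U(nx),\qquad\Sigma_n=U_n\otimes U_n-h\Pi .$$
The mean of $\Sigma_n$ is $O(n^3L^{-2})$, which tends to zero. Taking traces, we see that $U_n$ is bounded in $L^2$, so $\Sigma_n$ is bounded in $L^1$. By Lemma A.1(3), $\Sigma_n\to0$ in $X^{-1}$. Since $K$ is homogeneous of degree $-\frac32$ and annihilates constants,

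$$\|U_n+K\Sigma_n\|_2=n^{3/2}\|U+K(U\otimes U)\|_2\lesssim n^{3/2}L^{-3/2}\to0 .\tag{20}$$

Define $w_n=-K(\phi\Sigma_n)$. Then $w_n$ and $\partial_tw_n$ tend to zero in $C_tX^{1/2}\subset C_tL^1$.

The values of the symbol of $K$ at $k$ and at $l$ differ by $\lesssim(1+|k-l|)^{5/2}(1+|l|)^{-5/2}$. This follows from the mean value theorem if $|k-l|\le|l|/2$, and from boundedness of the symbol otherwise. By Young's inequality,
$$\|K(\phi\Sigma_n)-\phi K\Sigma_n\|_2\lesssim\|\phi\|_{C^5_x}\|\Sigma_n\|_{H^{-5/2}}\to0 .$$
Together with (20), this shows that $w_n\in C(\mathbb R;L^2_\sigma)$ and $\|w_n-\phi U_n\|_2=o(1)$.

By the definition of $w_n$, and because $\mathbb P$ annihilates gradients,
$$\nu_1(-\Delta)^{5/4}w_n+\mathbb P\operatorname{div}\big(\phi\,U_n\otimes U_n-h\phi\,\xi\otimes\xi\big)=0 .$$
Thus (8) holds with $d_n=0$ and
$$E_n=\big(\phi\,U_n\otimes U_n-w_n\otimes w_n,\ 0\big)-\mathcal R(\partial_tw_n,0).$$
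We obtain
$$\|w_n\|_2^2=\int\phi^2|U_n|^2dx+o(1),\qquad\|E_n\|_1\le\int\phi(1-\phi)|U_n|^2dx+o(1).$$
Finally, $|U_n|^2=\frac{14}5h+\operatorname{Tr}\Sigma_n$, and $\Sigma_n\to0$ in $H^{-5/2}$. Both estimates follow. ∎

### 3.4. Proof of Proposition 3.4

*Step 1: rank-one stresses.* Let $\Xi$ consist of the nine unit vectors $e_i$ and $(e_i\pm e_j)/\sqrt2$, $i<j$. Let $\xi\in\Xi$, and let $a\ge0$ be smooth. We claim that there is a kinetic perturbation for $(\chi^2a\,\xi\otimes\xi,0)$ with

$$(\|W\|_2^*)^2\lesssim\|a\|_1,\qquad\|E\|_1^*=\|W\|^*_{B^0_{2,\infty}}=0 .\tag{21}$$

By a diagonal argument, it suffices to find for each $h>0$ a kinetic perturbation with

$$(\|W\|_2^*)^2\lesssim\|a\|_1+h,\qquad\|E\|_1^*+(\|W\|^*_{B^0_{2,\infty}})^2\lesssim h .\tag{22}$$

Suppose first that $m_1<\frac54$. Choose $J$ and $\epsilon$ with $\|a\|_1\le Jh$ and $\epsilon^{1/2}\|a\|_1\le h$. Apply Lemma 3.6 to $a/J$ with $(\alpha,\beta)=(\xi,0)$, and add $J$ copies of the result. Then (9) and Lemma 3.3(2) give (22).

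Suppose now that $m_1=\frac54$. Fix a smooth $\vartheta_0:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $j\ge0$ set $\phi_j=\vartheta_0(\chi^2a/h-j)$. Only finitely many $\phi_j$ are non-zero, and pointwise
$$\Big|\chi^2a-h\sum_j\phi_j\Big|\le h,\qquad\sum_j\phi_j(1-\phi_j)\le1 .$$
Add the perturbations of Lemma 3.8 for the functions $\phi_j$, and absorb $(\chi^2a-h\sum_j\phi_j)\,\xi\otimes\xi$ into $E^u$. Again (9) and Lemma 3.3(2) give (22).

*Step 2: the symmetric part.* Assume $R\not\equiv0$. The matrices $\xi\otimes\xi$, $\xi\in\Xi$, span the symmetric matrices, and their sum is $3\,\mathrm{Id}$. Write $R=\sum_\xi l_\xi(R)\,\xi\otimes\xi$ with linear forms $l_\xi$, and set
$$a_\xi=l_\xi(R)+C\big(|R|^2+\|R\|_1^2\big)^{1/2}.$$
For a large absolute constant $C$, the $a_\xi$ are smooth and non-negative, and $\|a_\xi\|_1\lesssim\|R\|_1$. The sum $\sum a_\xi\,\xi\otimes\xi$ differs from $R$ by a scalar function times $\mathrm{Id}$, which $\mathcal D$ annihilates. Adding the nine perturbations of Step 1 gives a kinetic perturbation for $\chi^2(R,0)$ that satisfies (21) with $\|R\|_1$ in place of $\|a\|_1$. This settles the case $M=0$.

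*Step 3: the skew-symmetric part.* Assume $M\not\equiv0$, so that $m_2<\frac54$. For $i\ne j$ set
$$a_{ij}=\tfrac12\Big(M^{ji}+\big((M^{ji})^2+\|M\|_1^2\big)^{1/2}\Big).$$
These functions are smooth and non-negative, with $\|a_{ij}\|_1\lesssim\|M\|_1$ and $a_{ij}-a_{ji}=M^{ji}$. Hence
$$\sum_{i\ne j}a_{ij}\,\mathcal N(e_i,e_j)=(R_M,M),\qquad\|R_M\|_1\lesssim\|M\|_1 .$$
Add the six corresponding perturbations from Lemma 3.6, and replace $E^u$ by $E^u-\chi^2R_M$. The result is a perturbation for $\chi^2(0,M)$. Fix $\epsilon$ to be an absolute constant so small that $\|E^b\|_1^*\le\frac14\|M\|_1$. Then
$$(\|W\|_2^*)^2\lesssim\|M\|_1,\qquad\|E^u\|_1^*\lesssim\|M\|_1+\nu_1\|M\|_1^{1/2}.$$
Adding the perturbation of Step 2 completes the proof of Proposition 3.4, and with it the proof of Theorems 2.1–2.2. ∎

## 4. Proof of Theorem 2.3 and Corollary 2.4

Let $(u,b)$ and $(u',b')$ be two solutions with continuous energy and the same data. We argue pathwise on $[0,T]$, with constants that depend on the path and on $T$. Testing against Fourier modes shows that both solutions satisfy Duhamel's formula.

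The hypotheses allow us to choose $q\in(2,\infty)$ and $\mu\neq\frac32$ with
$$4-2m_1<\frac3q<2m_2-1,\qquad\max\Big\{\frac52-m_2,0\Big\}<\mu<m_1 .$$
Then
$$\gamma_1=\frac{4-3/q}{2m_1}<1,\qquad\gamma_2=\frac{1+3/q}{2m_2}<1 .$$
Define $\tilde q\in(2,\infty]$ by $3/\tilde q=(\frac32-\mu)_+$. Then $H^\mu\subset L^{\tilde q}$ and $\frac{1+3/\tilde q}{2m_2}\le\frac12$. Interpolating $z_1\in C_tL^2\cap L^2_tH^{m_1}$ gives $z_1\in L^a(0,T;L^{\tilde q})$ with $a=2m_1/\mu>2$.

The nonlinearity is bounded in $L^1$. By Lemma A.1(5), both $u-z_1$ and $u'-z_1$ are therefore bounded in $L^q$. In particular,
$$D(t)=\sup_{s\le t}\big(\|u-u'\|_q+\|b-b'\|_2\big)(s)$$
is finite. Write
$$b\otimes u-b'\otimes u'=(b-b')\otimes(u-z_1)+b'\otimes(u-u')+(b-b')\otimes z_1 .$$
Hölder's inequality and Lemma A.1(5) give
$$\big(\|u-u'\|_q+\|b-b'\|_2\big)(t)\lesssim\int_0^t\Big[(t-s)^{-\gamma_1}+(t-s)^{-\gamma_2}+(t-s)^{-1/2}\|z_1(s)\|_{\tilde q}\Big]D(s)\,ds .$$
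Since $a>2$, there are $C,\sigma>0$, independent of $t_0$, such that $D(t_0)=0$ implies $D(t)\le C(t-t_0)^\sigma D(t)$ for $t\in[t_0,T]$. Starting from $t_0=0$, we reach $D(T)=0$ in finitely many steps. This proves Theorem 2.3.

Under the hypothesis of Corollary 2.4, $m_1>\frac54$ implies $m_2\ge\frac54$, so Theorem 2.3 applies. If $m_1\le\frac54$, Theorem 2.1 applies. For the Navier–Stokes equations, take $b^{\rm in}=0$, $B_2=0$, $m_2=2$ and $\nu_2=1$. Then $\mathcal B\equiv0$, so the solutions constructed in Section 3 have $b\equiv0$. Conversely, every Navier–Stokes solution $u$ gives a solution $(u,0)$ of (1), to which Theorem 2.3 applies when $m_1>\frac54$. ∎

## 5. Proof of Theorem 2.5

Run the construction of Section 3 with $\bar y$ from (7) and $\varepsilon=1/\Lambda$, $\Lambda\ge2$. Call the resulting solution $y^\Lambda$.

Because $\mathcal N(\bar y)=0$, the initial stress $F_0$ is an affine function of $\Lambda$. Hence $[F_0]_T\le Y_0\Lambda$ for a finite random variable $Y_0$ that does not depend on $\Lambda$. By (6), with probability at least $1-1/\Lambda$,
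$$\big\|y^\Lambda(T)-(z+v)(T)-\Lambda(\Theta,\Theta)\big\|_2^2\le C(Y_0\Lambda+1).$$
Thus $\Lambda^{-1}y^\Lambda(T)\to(\Theta,\Theta)$ in $L^2$, in probability.

The three invariants are continuous quadratic forms on $L^2$. Since $|\Theta|\equiv1$ and $\nabla\times\Theta=2\pi\Theta$,
$$\Lambda^{-2}\big(\mathcal E(T),\mathcal H_u(T),\mathcal H_b(T)\big)\to\Big(1,1,\frac1{2\pi}\Big)\quad\text{in probability.}$$
Taking $\Lambda$ large proves the theorem. ∎

## Appendix A. Preliminaries

### A.1. Besov spaces

Let $\Delta_j$, $j\ge0$, be an inhomogeneous Littlewood–Paley decomposition on $\mathbb T^3$, and set
$$\|f\|_{X^s}=\sum_j2^{js}\|\Delta_jf\|_1,\qquad\|f\|_{B^0_{2,\infty}}=\sup_j\|\Delta_jf\|_2 .$$
We use the following standard facts (see [BCD11, Chapter 2]).

- The embeddings $X^0\subset L^1\subset X^{-1}\subset H^{-5/2}$ and $X^{3/2}\subset L^2\subset B^0_{2,\infty}$ hold, and the norms of $X^s$ interpolate in $s$.
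- Multiplication by a smooth function is bounded on $X^s$.
- A Fourier multiplier that is smooth and homogeneous of degree $a$ away from the origin, and zero at the origin, maps $X^{s+a}$ to $X^s$.

**Lemma A.1.** Let $\mu$ be a finite measure with total variation $|\mu|$, and let $0<\ell\le1$.

1. If $\eta$ is an even probability density supported in $\{|x|\le\ell\}$, then $\|\eta*\mu-\mu\|_{X^{-1}}\lesssim\ell|\mu|$.
2. For a standard mollifier $\eta_\ell$, we have $\|\eta_\ell*\mu\|_{X^{3/2}}\lesssim\ell^{-3/2}|\mu|$.
3. If $f$ is $(\mathbb Z/n)^3$-periodic, then $\|f\|_{X^{-1}}\lesssim|\hat f(0)|+n^{-1}\|f\|_1$.
4. $\|fg\|_{H^{-1/4}}\lesssim\|f\|_{B^0_{2,\infty}}\|g\|_{H^{5/4}}$.
5. For $m>0$ and $1\le r\le q\le\infty$, we have $\|e^{-t(-\Delta)^m}\mathbb P\operatorname{div}F\|_q\lesssim t^{-(1+3/r-3/q)/(2m)}\|F\|_r$.

*Proof.* For (1), the first moment of $\eta$ vanishes. Taylor's formula then gives $\|\Delta_j(\eta*\mu-\mu)\|_1\lesssim\min\{1,(2^j\ell)^2\}|\mu|$, and we sum in $j$.

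For (2), sum the bound $\|\Delta_j(\eta_\ell*\mu)\|_1\lesssim\min\{1,(2^j\ell)^{-2}\}|\mu|$.

For (3), note that $\Delta_j(f-\hat f(0))=0$ unless $2^j\gtrsim n$.

For (4), let $c_k=2^{5k/4}\|\Delta_kg\|_2$. Bernstein's inequality, applied to the three terms of Bony's decomposition, gives
$$2^{-j/4}\|\Delta_j(fg)\|_2\lesssim\|f\|_{B^0_{2,\infty}}\sum_k2^{-|j-k|/4}c_k ,$$
and we take the $\ell^2$-norm in $j$.

For (5), the $j$-th dyadic piece is $\lesssim e^{-ct2^{2mj}}2^{j(1+3/r-3/q)}\|F\|_r$ in $L^q$, and we sum in $j$. ∎

### A.2. The induction equation with strong magnetic diffusion

**Lemma A.2.** Let $m_2\ge\frac54$ and $b^{\rm in}\in L^2_\sigma$. Almost surely, for every $u\in C([0,\infty);L^2_\sigma)$, the second equation of (1) has a unique solution
$$b=\mathcal B(u)\in C([0,\infty);L^2_\sigma)\cap L^2_{\rm loc}([0,\infty);H^{m_2}),\qquad b(0)=b^{\rm in}.$$
Its restriction to $[0,T]$ depends only on the restrictions of $u$ and $z_2$, and it is adapted if $u$ is. If $u_n\in C([0,\infty);L^2_\sigma)$ and $u_n\to u$ in $C([0,T];B^0_{2,\infty})$, then $\mathcal B(u_n)\to\mathcal B(u)$ in $C([0,T];L^2)$.

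*Proof.* On mean-zero fields we use the norms $\|\theta\|_{H^s}=\|(-\Delta)^{s/2}\theta\|_2$. Let $\mathcal T_u\theta=\operatorname{div}(\theta\otimes u-u\otimes\theta)$. By Lemma A.1(4) and Hölder's inequality,

$$\|\mathcal T_u\theta\|_{H^{-m_2}}\lesssim\min\big\{\|u\|_{B^0_{2,\infty}}\|\theta\|_{H^{m_2}},\ \|u\|_\infty\|\theta\|_2\big\}.\tag{23}$$

On $[0,T]$, split $u$ into a bounded low-frequency part and a remainder that is uniformly small in $L^2$. Then, for all $u'$ in a $C([0,T];B^0_{2,\infty})$-neighborhood of $u$,
$$\|\mathcal T_{u'}\theta\|_{H^{-m_2}}\le\frac{\nu_2}2\|\theta\|_{H^{m_2}}+C_u\|\theta\|_2 .$$
Thus the form of $\nu_2(-\Delta)^{m_2}+\mathcal T_{u'}$ is bounded on divergence-free $H^{m_2}$ fields, and coercive up to a multiple of $\|\theta\|_2^2$.

By J.-L. Lions' theorem for such forms [B11, Theorem 10.9], for every divergence-free mean-zero $g\in L^2(0,T;H^{-m_2})$, the problem
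$$\partial_t\theta+\nu_2(-\Delta)^{m_2}\theta+\mathcal T_{u'}\theta=g,\qquad\theta(0)=0,$$
has a unique solution in $C([0,T];L^2_\sigma)\cap L^2(0,T;H^{m_2})$. The energy estimate bounds its norm by $C(u,T)\|g\|_{L^2H^{-m_2}}$.

Taking $u'=u$ and $g=-\mathcal T_uz_2$ defines $b=z_2+\theta$. If $\theta'$ corresponds in the same way to a nearby pair $(u',z_2')$, then $\theta'-\theta$ solves the problem with
$$g=-\mathcal T_{u'-u}\,b-\mathcal T_{u'}(z_2'-z_2).$$
By (23), $\theta$ therefore depends continuously on $(u,z_2)$ in the norm of $C([0,T];B^0_{2,\infty})\times L^2(0,T;H^{m_2})$. This gives the asserted convergence. Since $T$ is arbitrary, it also gives adaptedness. ∎
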